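# Cusps of Gale maps and root multiplicities in codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest multiplicity of an isolated torus root of $n$ polynomials in $n$ variables is known when the polynomials involve $n+2$ monomials in total. We study the next case, that of $n+3$ monomials. We prove that the multiplicity is at most $n(3n-1)/2+2$, with no hypothesis on the exponents or the coefficients. This is within a factor of three of the known lower bound. To prove it, we count the cusps of a generic Gale dual map and compare this number with the Euler characteristic of a smoothing of the critical curve.

*Keywords: fewnomial, intersection multiplicity, Gale duality, cusp*

## 1. Introduction

Fewnomial theory measures the complexity of a polynomial system by its number of terms instead of its degree. In one variable, a polynomial with $t$ terms has at most $t-1$ positive roots by Descartes' rule. Its nonzero complex roots have multiplicity at most $t-1$ by a lemma of Hajós. Khovanskii [9] extended the first statement to systems, and Gabrielov [3] extended the second. Both bounds are exponential in the square of the number of monomials.

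Let $M(n,k)$ be the largest multiplicity of an isolated root in $(\mathbb C^*)^n$ of $n$ Laurent polynomials with $n+k+1$ monomials in total. The integer $k$ is called the *codimension*. Bihan, Dickenstein and Forsgård [1] posed the problem of determining $M(n,k)$. They proved $M(n,1)=n+1$, constructed roots of multiplicity $\binom{n+k}{k}$, and gave upper bounds for $k\ge2$ under a genericity hypothesis. For a trinomial and a $t$-nomial in two variables, Mousseau [10] obtained the bound $(t-1)(t+2)/2$. He lists general systems of codimension two as the first open case.

We give an unconditional bound in codimension two, in every dimension (Theorem 4.5):
$$M(n,2)\ \le\ \frac{n(3n-1)}{2}+2 .$$
For $n=1,2,3$ the bound is $3,7,14$. It determines $M(n,2)$ up to a factor smaller than three. We do not determine the exact value for general $n$, and the coefficient of $n^2$ remains between $1/2$ and $3/2$. The same number bounds the Milnor number of a hypersurface with $n+4$ terms (Corollary 5.1).

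By Gale duality [2], a root in codimension two corresponds to a zero of a map $F=(F_1,F_2)$ in two variables. Its components are sums of logarithms of linear forms, and its critical curve is algebraic of degree $n$. The usual Rolle argument counts all zeros of $dF_1$ on this curve, of which there are $2n^2$. We show that the $\binom{n+1}{2}$ zeros coming from critical points of $F_1$ cancel, so that only the cusps of $F$ remain.

Euler characteristics of degeneracy loci were used to bound multiplicities by Gabrielov and Khovanskii [4]. For plane-to-plane germs with reduced critical curve, the relation between multiplicity and cusps is classical; see Gaffney and Mond [5]. Here the critical curve need not be reduced (Example 2.3), and Lemmas 4.3 and 4.4 deal with this difficulty. For $n=2$, the cusps of the Gale map also appear in the work of Wang and Wang [12] on positive roots.

We work with exponential sums and allow complex exponents. This includes Laurent polynomials, because the coordinate-wise exponential map is a local biholomorphism onto $(\mathbb C^*)^n$.

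**Notation.** For germs $g,h$ at a point $p$ of a smooth surface, $(g,h)_p=\dim_{\mathbb C}\mathcal O_p/\langle g,h\rangle$ is their intersection multiplicity. We write $\operatorname{Jac}(g,h)$ for their Jacobian determinant and $\nu_p(g)=(g_x,g_y)_p$ for the Milnor number. The Euler characteristic is denoted by $\chi$.

## 2. Preliminaries

### 2.1. The Gale map of a system

Consider a system
$$f_i(x)=\sum_{j=0}^{n+2}c_{ij}\,e^{\alpha_j\cdot x}=0,\qquad i=1,\dots,n, \tag{1}$$
with $c_{ij}\in\mathbb C$ and $\alpha_j\in\mathbb C^n$. The *multiplicity* of an isolated root $x^*$ is $\dim_{\mathbb C}\mathcal O_{x^*}/\langle f_1,\dots,f_n\rangle$.

A *Gale datum* $\pi=(\ell,b)$ consists of linear forms $\ell_0,\dots,\ell_{n+2}$ on $\mathbb C^3$ and a $2\times(n+3)$ matrix $b$ in which each row sums to zero. Gale data form a vector space $\mathcal P$. When no $\ell_j$ is zero, the datum defines two closed meromorphic forms on $\mathbb P^2$:
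$$\omega_i=\sum_{j=0}^{n+2}b_{ij}\,\frac{d\ell_j}{\ell_j},\qquad i=1,2 .$$
Near a point $p$ at which no $\ell_j$ vanishes, let $F_i$ be the primitive of $\omega_i$ with $F_i(p)=0$. We call $F=(F_1,F_2)$ the *Gale map* at $p$.

We recall the local form of Gale duality from [1, 2], together with its proof.

**Proposition 2.1.** *Suppose that (1) has an isolated root of multiplicity $\mu$. Then there are a Gale datum and a point $p$ such that the $\ell_j$ span $(\mathbb C^3)^*$, none of them vanishes at $p$, the matrix $b$ has rank two, and $(F_1,F_2)_p=\mu$.*

*Proof.* After a translation, the root is $0$. The matrix $(c_{ij})$ has rank $n$, since fewer than $n$ equations cannot have an isolated root. The matrix $\hat A$ with columns $(1,\alpha_j)$ has rank $n+1$. Otherwise $\alpha_j\cdot v$ would be independent of $j$ for some $v\ne0$, and the line $\mathbb Cv$ would consist of roots.

Let $u_0,\dots,u_{n+2}$ be coordinates on $\mathbb P^{n+2}$. The equations $\sum_jc_{ij}u_j=0$ define a plane $L$ through $p=(1:\dots:1)$. Let $\ell_j$ be the restriction of $u_j$ to $L$, and let the rows of $b$ be a basis of $\ker\hat A$.

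The map $x\mapsto(e^{\alpha_j\cdot x})_j$ identifies $(\mathbb C^n,0)$ with the smooth germ $T$ at $p$ given by $\sum_jb_{ij}\log u_j=0$ for $i=1,2$. The local ring of $L\cap T$ is $\mathcal O_0/\langle f_1,\dots,f_n\rangle$ when computed on $T$. It is $\mathcal O_p/\langle F_1,F_2\rangle$ when computed on $L$. ∎

Fix an affine chart with coordinates $(x,y)$, and put
$$J=\ell_0\cdots\ell_{n+2}\cdot\operatorname{Jac}(F_1,F_2).$$

**Lemma 2.2.** *The function $J$ is the restriction to the chart of a form of degree $n$, which depends polynomially on the Gale datum.*

*Proof.* Since the rows of $b$ sum to zero, $\omega_i=\sum_{j\ge1}b_{ij}\,d\log(\ell_j/\ell_0)$. We also have
$$d\log\frac{\ell_j}{\ell_0}\wedge d\log\frac{\ell_k}{\ell_0}=\frac{\det(\ell_0,\ell_j,\ell_k)}{\ell_0\ell_j\ell_k}\,dx\wedge dy .$$
Therefore
$$J=\sum_{1\le j<k}(b_{1j}b_{2k}-b_{1k}b_{2j})\det(\ell_0,\ell_j,\ell_k)\prod_{i\ne0,j,k}\ell_i .\qquad∎$$

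We call $C=\{J=0\}\subset\mathbb P^2$ the *critical curve*.

**Example 2.3.** The following datum attains the lower bound of [1] in codimension two. Choose distinct nonzero rational numbers $t_0,\dots,t_{n+2}$, and put $\ell_j=1-t_jx+t_j^2y$. Define $b$ by the partial fraction decompositions
$$\frac{r^{\,n+i-1}}{\prod_j(1-t_jr)}=\sum_j\frac{b_{ij}}{r-1/t_j},\qquad i=1,2 .$$
Each row of $b$ sums to zero, because the left side is $O(r^{-2})$ at infinity. Let $G_i$ be the primitive of the left side with $G_i(0)=0$.

Under the double cover $(x,y)=(r_1+r_2,\,r_1r_2)$ we have $F_i=G_i(r_1)+G_i(r_2)$. The leading forms are multiples of $r_1^{n+1}+r_2^{n+1}$ and $r_1^{n+2}+r_2^{n+2}$, which are coprime. Hence $(F_1,F_2)_0=(n+1)(n+2)/2$. The chain rule gives $J=\pm y^n$, so the critical curve is a line of multiplicity $n$.

### 2.2. Some results from singularity theory and algebraic geometry

We use the conservation of intersection multiplicities and Milnor numbers under small deformations [6], and the following two standard results.

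**Lemma 2.4** (Teissier's lemma [11]). *Let $g,h$ be germs vanishing at $p$, with $\nu_p(g)$ and $(g,h)_p$ finite. Then*
$$(g,\operatorname{Jac}(g,h))_p=\nu_p(g)+(g,h)_p-1 .$$

**Lemma 2.5** (Bertini–Kleiman [7, 8]). *Let $E$ be a vector bundle of rank two on $\mathbb P^2$, generated by a space $V$ of global sections, and let $D$ be a curve. For a general pair $(s_1,s_2)\in V^2$:*

1. *the section $s_1$ has exactly $c_2(E)$ zeros, all nondegenerate and outside $D$;*
2. *the sections $s_1$ and $s_2$ have no common zero;*
3. *the scheme $\{s_1\wedge s_2=0\}$ is smooth and contains no component of $D$.*

## 3. The cusps of a generic Gale map

The goal of this section is to count the points where a generic Gale map fails to be an immersion on its critical curve.

Suppose that the lines $\{\ell_j=0\}$ are distinct and that no three of them meet. Let $D$ be their union, and let $E=\Omega^1_{\mathbb P^2}(\log D)$. The forms $d\log(\ell_j/\ell_0)$ generate $E$. Indeed, given a point, choose three of the lines, including all those through the point. The logarithmic differentials of two ratios of their equations form a local basis of $E$.

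The residue sequence
$$0\to\Omega^1_{\mathbb P^2}\to E\to\bigoplus_j\mathcal O_{\{\ell_j=0\}}\to0$$
gives $c(E)=(1-H)^3(1-H)^{-(n+3)}=(1-H)^{-n}$, where $H$ is the class of a line. In particular,
$$c_2(E)=\binom{n+1}{2}.$$
The section $\omega_1\wedge\omega_2$ of $\det E=\mathcal O(n)$ is the form $J$.

We call a Gale datum *generic* if its lines are as above and $(\omega_1,\omega_2)$ satisfies the conclusions of Lemma 2.5. These conditions are constructible. For each such arrangement of lines they hold for general $b$. Hence they hold on a nonempty Zariski open subset of $\mathcal P$.

**Proposition 3.1.** *Consider a generic Gale datum such that the pullback of $\omega_1$ to $C$ is not zero. There is an effective divisor $\mathcal K$ on $C$ of degree $n(3n-1)/2$ with the following property. On $C\setminus D$, the zero divisor of this pullback is the sum of $\mathcal K$ and the zeros of $\omega_1$ in $\mathbb P^2$, each counted once.*

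*Proof.* The curve $C$ is smooth of degree $n$, hence irreducible. Along $C$, the sections $\omega_1,\omega_2$ are linearly dependent and have no common zero. They therefore span a line subbundle $\mathcal M\subset E|_C$.

Every zero of $\omega_1$ lies on $C$. It is nondegenerate and $C$ is smooth, so it is a simple zero of $\omega_1$ viewed as a section of $\mathcal M$. Thus $\deg\mathcal M=\binom{n+1}{2}$.

Pulling back forms to $C$ gives a morphism of line bundles
$$\sigma:\mathcal M\longrightarrow\Omega^1_C\otimes\mathcal O(D)|_C ,$$
which is nonzero by assumption. Its target has degree $n(n-3)+n(n+3)=2n^2$. The zero divisor $\mathcal K$ of $\sigma$ therefore has degree
$$2n^2-\binom{n+1}{2}=\frac{n(3n-1)}{2}.$$
The last assertion holds because the pullback of $\omega_1$ is $\sigma(\omega_1)$. ∎

We call $\mathcal K$ the *cusp divisor*. Outside $D$, its support consists of the points where the kernel of $dF$ is tangent to $C$.

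## 4. Multiplicities in codimension two

Throughout this section, $\pi$ and $p$ are as in Proposition 2.1, and $\mu=(F_1,F_2)_p\ge2$. The germ $F$ is finite, so $J$ is not identically zero. Since $\mu\ge2$, we have $J(p)=0$.

Let $\gamma_1,\dots,\gamma_r$ be the distinct branches of $C$ at $p$. The map $F$ is nonconstant on each of them. After an invertible row operation on $b$, we may assume that $F_1$ is nonconstant on each of them. Then $(F_1,J)_p$ is finite. The Milnor number $\nu=\nu_p(F_1)$ is also finite, since a curve of critical points of $F_1$ would be a branch of $C$ on which $F_1$ is constant. Lemma 2.4 gives
$$(F_1,J)_p=\nu+\mu-1 . \tag{2}$$

### 4.1. Smoothing the critical curve

**Lemma 4.1.** *There is a line $\pi_s=\pi+s\dot\pi$ in $\mathcal P$ such that $\pi_s$ is generic for all small $s\ne0$, and $\dot J=\partial_sJ_s|_{s=0}$ does not vanish identically on any branch $\gamma_i$.*

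*Proof.* The first property holds for a general direction $\dot\pi$.

Choose $q_i\in\gamma_i$ near $p$ at which $dF$ has rank one. The $\ell_j$ span $(\mathbb C^3)^*$, so the forms $d\log(\ell_j/\ell_0)$ span the cotangent space at $q_i$. By varying $b$ we can therefore move the matrix $dF(q_i)$ in any direction. The differential of the determinant is nonzero at a $2\times2$ matrix of rank one. Hence $\dot\pi\mapsto\dot J(q_i)$ is a nonzero linear form. A general direction avoids the kernels of these $r$ forms. ∎

Fix such a line, and write $F_{1,s}$ and $C_s$ for the corresponding functions and curves. Consider the surface germ
$$S=\{(z,s):J_s(z)=0\}$$
at $(p,0)$, and the map $\Phi(z,s)=(F_{1,s}(z),s)$. This map germ is finite, because $(F_1,J)_p$ is finite.

Take a representative of $S$ that is finite and proper over a bidisc, with $(p,0)$ as the only preimage of the origin. We take it inside a closed ball around $p$ that avoids the lines and contains no critical point of $F_1$ other than possibly $p$. For $\delta>0$ small, put
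$$\Sigma_s=\{z:(z,s)\in S,\ |F_{1,s}(z)|\le\delta\}.$$

For $s\ne0$, the restriction of $F_{1,s}$ to the smooth curve $C_s$ has finitely many critical points. As $s$ varies, these points sweep out a set whose closure is analytic of dimension at most one and meets $\{s=0\}$ in a discrete set. We may therefore choose first $\delta$, and then $\varepsilon$, so that the following hold for $0<|s|<\varepsilon$:

- the set $\Sigma_0\cap\{|F_1|=\delta\}$ consists of $r$ disjoint circles, one on each branch;
- the restriction $F_{1,s}|_{C_s}$ has no critical point on $\Sigma_s\cap\{|F_{1,s}|=\delta\}$.

Then $\Sigma_s$ is a compact smooth surface with boundary. By Ehresmann's theorem, these surfaces form a fibre bundle over the punctured disc $0<|s|<\varepsilon$.

**Proposition 4.2.** *For small $s\ne0$, let $\kappa$ be the degree of the part of the cusp divisor of $\pi_s$ that lies in $\Sigma_s$. Then*
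$$\mu=1+\chi(\Sigma_s)+\kappa .$$
*In particular, $\mu\le1+\chi(\Sigma_s)+n(3n-1)/2$.*

*Proof.* The function $F_{1,s}$ makes $\Sigma_s$ a branched cover of a closed disc. By conservation of intersection multiplicity, its degree is $(F_1,J)_p\ge1$. In particular $F_{1,s}$ is nonconstant on $C_s$, so Proposition 3.1 applies.

By conservation of the Milnor number, $F_{1,s}$ has exactly $\nu$ critical points in the ball, all nondegenerate. They lie on $C_s$ and tend to $p$, so they lie in $\Sigma_s$. By Proposition 3.1, the total ramification of the cover is $\nu+\kappa$. The Riemann–Hurwitz formula gives
$$\chi(\Sigma_s)=(F_1,J)_p-\nu-\kappa .$$
By (2), the right side equals $\mu-1-\kappa$. ∎

**Lemma 4.3.** *If $r\ge2$, then $\chi(\Sigma_s)\le0$. If $r=1$ and $J$ is reduced at $p$, then $\chi(\Sigma_s)\le1$.*

*Proof.* The surface $S$ is smooth where $s\ne0$. It is also smooth at the points of $\{s=0\}$ where $\dot J\ne0$. By Lemma 4.1, it has at most an isolated singularity at $(p,0)$.

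Consider the part of $S$ over the open bidisc with radii $\delta$ and $\varepsilon$. Each of its irreducible components maps onto this bidisc, and so contains $(p,0)$. Two distinct components would be hypersurfaces of a smooth threefold through $(p,0)$. They would meet in a curve of singular points through $(p,0)$, which is impossible. Thus this part of $S$ is irreducible, and it remains connected after removing $\{s=0\}$. It follows that the monodromy around $s=0$ permutes the components of $\Sigma_s$ transitively.

For small $\varepsilon$, the boundary of $\Sigma_s$ splits into $r$ nonempty parts, one near each boundary circle of $\Sigma_0$. The monodromy preserves each part. By transitivity, every component of $\Sigma_s$ meets all $r$ parts. If $r\ge2$, every component has at least two boundary circles, so $\chi(\Sigma_s)\le0$.

Suppose that $r=1$ and $J$ is reduced. Then $dJ\ne0$ along the boundary circle of $\Sigma_0$. By the implicit function theorem, $\Sigma_s$ has exactly one boundary circle. Every component meets the boundary, so $\Sigma_s$ is connected and $\chi(\Sigma_s)\le1$. ∎

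### 4.2. Critical curves with a single multiple branch

In the remaining case $\Sigma_s$ may be a union of several discs. Here we argue directly, using that the reduced critical curve through $p$ has small degree.

**Lemma 4.4.** *Suppose that $C$ has a single branch $\gamma$ at $p$, and that $J$ vanishes to order $m\ge2$ along it. Then $n\ge2$ and*
$$\mu\le\tfrac32n^2-n+3 .$$

*Proof.* The branch $\gamma$ lies on an irreducible curve $G$ of some degree $d$. By Lemma 2.2 we have $md\le n$, so $2\le m\le n$.

The matrix $b$ has two linearly independent columns. After a row operation, each of its two rows therefore has a zero entry. At least one of the two resulting functions is nonconstant on $\gamma$, and we take it as $F_1$. Formula (2) is valid for this choice. If $e$ is the order of $F_1$ on the normalization of $\gamma$, it gives
$$\mu\le(F_1,J)_p+1=me+1 .$$

Pull $\omega_1$ back to the normalization of $G$, whose genus $g$ satisfies $2g-2\le d(d-3)$. The result is a nonzero meromorphic form with a zero of order $e-1$. Its poles are simple and lie over at most $n+2$ of the lines. None of these lines equals $G$, since $p\in G$. So there are at most $d(n+2)$ poles, and
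$$e-1\le d(d-3)+d(n+2)=d(d+n-1).$$
Using $md\le n$, we obtain
$$\mu\le\frac{n^2}{m}+m+n^2-n+1 .$$
The function $m\mapsto n^2/m+m$ is decreasing on $[2,n]$. Its value at $m=2$ gives the claim. ∎

We can now prove the main result.

**Theorem 4.5.** *Every isolated root of a system (1) has multiplicity at most*
$$\frac{n(3n-1)}{2}+2 .$$
*In particular, $\binom{n+2}{2}\le M(n,2)\le n(3n-1)/2+2$ for all $n\ge1$.*

*Proof.* We may assume $\mu\ge2$, and we apply Proposition 2.1.

If $C$ has at least two branches at $p$, or a single reduced branch, then $\chi(\Sigma_s)\le1$ by Lemma 4.3. The bound then follows from Proposition 4.2.

Otherwise Lemma 4.4 applies. Since $n\ge2$ in that case,
$$\mu\le\tfrac32n^2-n+3\le\frac{n(3n-1)}{2}+2 .$$
The lower bound is due to [1]; see also Example 2.3. ∎

## 5. Hypersurfaces and positive roots

**Corollary 5.1.** *Let $f$ be an exponential sum in $n$ variables with at most $n+4$ terms. At every isolated singular point of the hypersurface defined by $f$, the Milnor number is at most $n(3n-1)/2+2$.*

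*Proof.* The Milnor number of a hypersurface singularity does not change when its equation is multiplied by a unit [6]. We may therefore divide by one exponential and assume that $f$ has a constant term. The $n$ partial derivatives then involve at most $n+3$ exponentials. After adding terms with zero coefficients if necessary, they form a system (1), and Theorem 4.5 applies. ∎

For example, a plane curve with six terms has no isolated singular point in $(\mathbb C^*)^2$ with Milnor number greater than seven.

**Remark 5.2.** For one variable, and for codimension at most one, the largest multiplicity equals the largest number of nondegenerate positive roots. The relation between these two quantities is the subject of [1, Question 1.1]. Wang and Wang [12, Theorem 1.4] found two bivariate polynomials with five monomials in total and eight nondegenerate positive roots. By Theorem 4.5, eight roots cannot merge into an isolated root of such a system. So the equality does not extend to codimension two.

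**Remark 5.3.** By Proposition 4.2 and Lemma 4.4, equality in Theorem 4.5 for $n\ge3$ would force the whole cusp divisor to converge to a single point. We do not know whether this can happen.
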